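\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\TX}{\widetilde X}
\newcommand{\PD}{{\rm PD}}
\newcommand{\id}{{\rm id}}
\newcommand{\dv}{{\rm div}}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}\,\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{From symplectic deformation to virtual isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the $4$-torus, a product $T^2\times\Sigma$, or a blow-up of one of these. We show that any two cohomologous symplectic forms in the standard deformation class become isotopic on a finite cover of $X$. The same holds for tori of every dimension. We also show that, in any symplectic $4$-manifold which fibers over the circle, two packings by balls of the same sizes become isotopic in a finite cyclic cover.
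\end{abstract}

\section{Introduction}

Let $X$ be a closed connected manifold. A {\bf deformation} on $X$ is a path of symplectic forms, and it is an {\bf isotopy} if its cohomology class is constant. We say that a deformation {\bf straightens} if it is homotopic to an isotopy through deformations with the same endpoints. It {\bf virtually straightens} if its pullback to some finite cover straightens.

McDuff~\cite{DEF} proved that on a $4$-manifold of nonsimple Seiberg--Witten type every deformation with cohomologous ends straightens. She deduced that blow-ups of these manifolds are unique and that their spaces of ball packings are connected. Li--Liu~\cite{LL} extended the theorem to all $4$-manifolds with $b^+=1$. In dimension $6$ it is false: see McDuff~\cite{EX} and Smith--Ward~\cite{SW}.

The case $b^+>1$ has remained open. The inflation method of~\cite{DEF} corrects the cohomology class by means of holomorphic curves, and when $b^+>1$ only finitely many classes have nonzero Gromov invariant. On $T^4$ no nonzero class does. The uniqueness results known to us for such manifolds either restrict the deformation to the directions supplied by these few curves, as in~\cite[Theorem~1.9]{DEF}, or assume that the forms and embeddings are adapted to an integrable complex structure, as in Entov--Verbitsky~\cite{EV} and Li--Ning~\cite{LN}.

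We show here that the fundamental group can take the place of the missing curves. By the {\bf standard deformation class} on $T^2\times\Sigma$, or on a blow-up of it, we mean the class of a fixed product form, or of its blow-up.

\begin{theorem}\label{main}
Let $X$ be $T^2\times\Sigma$, where $\Sigma$ has genus $g\ge1$, or a blow-up of this manifold at any number of points. Then every deformation between two cohomologous forms in the standard deformation class virtually straightens. In particular, any two such forms become isotopic on a finite cover.
\end{theorem}

These manifolds have $b^+=2g+1$, and there is no restriction on the cohomology classes through which the deformation passes. We have not been able to dispense with the cover, so the original question, whether the forms are isotopic on $X$ itself, is not settled here. A cover can lose information: the paper~\cite{T4} constructs cohomologous nonisotopic forms on $T^4$ that become isotopic on covers of even degree.

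The proof rests on an elementary construction that works in all dimensions. Let $r:X\to\R/\Z$ be a smooth map which is surjective on $\pi_1$, and consider the cyclic covers
$$
X_N=\{(x,s)\in X\times\R/\Z:\ r(x)=Ns\}.
$$
If the support of a closed $2$-form $\eta$ misses $r^{-1}(\frac12)$, its pullback to $X_N$ is a sum of $N$ closed {\it pieces} $\eta^{(j)}$, $j\in\Z/N$, where $\eta^{(j)}$ is supported in $\{|s-j/N|<1/2N\}$. We say that a subspace $I\subset H^2(X;\R)$ {\bf slides} along $r$ if it has a basis represented by such forms $\eta_i$, with the property that for every large prime $N$ the $N$ pieces of each $\eta_i$ are cohomologous to one another. The simplest example is $I=[dr]\cup H^1(X;\R)$.

\begin{lemma}[Sweeping Lemma]\label{sweep}
Suppose that $I$ slides along $r$. Let $\om_t$, $0\le t\le1$, be a deformation with $[\om_0]=[\om_1]$ and $[\om_t]\in[\om_0]+I$ for all $t$. Then $\om_t$ straightens on $X_N$ for every large prime $N$.
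\end{lemma}

The idea is to change $\om_0$ into $\om_1$ across two thin fronts that travel around $X_N$. The fronts alter the cohomology class only slightly, and the error can be spread over the whole cover.

The classes of exceptional spheres do not slide. To deal with them we prove in \S3 a version of inflation in which closed positive currents replace curves. It exchanges an error in the negative directions of $H^2$ for an error in a sliding subspace. This gives the next result, which applies to every deformation class.

\begin{theorem}\label{circle}
Let $X$ be a $4$-manifold which fibers over the circle with connected fiber $Y$, or a blow-up of such a manifold. Let $\om_t$ be a deformation with $[\om_0]=[\om_1]$ such that the class of $\om_t|_Y$ is constant. Then $\om_t$ straightens on $X_N$ for every large prime $N$.
\end{theorem}

\subsubsection*{Ball packings and blow-ups}

A {\bf packing} of $(X,\om)$ is a symplectic embedding of a disjoint union $\coprod_{i=1}^kB(\la_i)$ of closed balls of radii $\la_i$. It lifts to a packing of $X_N$ by $Nk$ balls.

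\begin{theorem}\label{balls}
Let $X$ be as in Theorem~\ref{circle} and let $\om$ be any symplectic form on $X$. Let $g_0,g_1$ be two packings of $(X,\om)$ with the same radii. Then, for every large prime $N$, their lifts to $X_N$ (suitably labelled) are joined by a path of packings.
\end{theorem}

It follows that any two blow-ups of $(X,\om)$ with the same sizes have symplectomorphic finite covers. The theorem applies to $T^4$, to all surface bundles over $T^2$, and to all symplectic manifolds $S^1\times Y$. The balls may fill any proportion of the volume.

\subsubsection*{Deformations in higher dimensions}

By Moser's theorem, a deformation is determined up to isotopy for a short time by its initial form and its path of cohomology classes. The examples of~\cite{EX} show that this can fail for longer times (see~\cite[\S2.5]{LI}). Repeated sweeping gives the following.

\begin{theorem}\label{lift}
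Suppose that $H^2(X;\R)$ is spanned by products of classes of degree one. Let $\om_t,\om_t'$ be deformations with $\om_0=\om_0'$ and $[\om_t]=[\om_t']$ for all $t$. Then the deformation which runs from $\om_1$ back to $\om_0$ and on to $\om_1'$ virtually straightens.
\end{theorem}

\begin{cor}\label{tori}
On $T^{2n}$, every deformation with cohomologous ends in the deformation class of a linear form virtually straightens. Hence every form in this class becomes isotopic to a linear form on a finite cover.
\end{cor}

\subsubsection*{Surface bundles}

Let $\pi:X\to B$ be an oriented surface bundle over an oriented surface. As in~\cite{DEF}, call a symplectic form {\it $\pi$-compatible} if it is positive on the fibers and induces the given orientation of $X$. McDuff shows that on certain products a $\pi$-compatible form in a split class is isotopic to a split form, provided that the area of the base is large enough. She points out that her argument says nothing about $T^4$. After passing to a cover no such restrictions are needed.

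\begin{prop}
If $B$ has positive genus, any two cohomologous $\pi$-compatible forms $\om_0,\om_1$ become isotopic over a finite cyclic cover of $B$.
\end{prop}
\proof Let $\si$ be the pullback of an area form on $B$. The forms $\om_j+c\si$ are symplectic for all $c\ge0$, and for large $c$ the segment between $\om_0+c\si$ and $\om_1+c\si$ is symplectic as well. This gives a deformation whose class varies only by multiples of $[\si]$. Since $[\si]\in[dr]\cup H^1(X;\R)$ for a map $r$ that factors through $B$, Lemma~\ref{sweep} applies.\QED

\noindent{\it Sources.} The thin fronts in Lemma~\ref{sweep} are modelled on the laminates of convex integration. The duality between taming forms and positive currents is due to Sullivan~\cite{SU}. Proposition~\ref{siu} below is an almost complex version of Siu's decomposition~\cite{SIU}, a subject studied by Elkhadhra~\cite{ELK}. To the best of our recollection, a similar splitting of currents by density, based on a bound for the angles between their tangent planes, occurs in the solution~\cite{OAI} of Donaldson's tamed-to-compatible conjecture. We claim no priority for that proposition, but we include a proof.

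\section{Sweeping}

We use the same symbol for a form on $X$ and its pullback to a cover. Norms on covers are taken in the pullback of a fixed metric on $X$.

\subsection*{Proof of Lemma~\ref{sweep}}

By Hodge theory we may write
$$
\om_t=\om_0+\sum_ic_i(t)\eta_i+d\beta_t,
$$
where $c_i(t)$ and the coexact $1$-forms $\beta_t$ depend smoothly on $t$, and $c_i(0)=c_i(1)=0$. Choose $\eps>0$ so that, at every point $x$, a $2$-form within $2\eps$ of some $\om_t(x)$ is nondegenerate.

For a smooth function $f:\R/\Z\to[0,1]$, let $\beta_{f(s)}$ be the $1$-form on $X_N$ whose value at $(x,s)$ is $\beta_{f(s)}(x)$. Define the closed form
$$
\Omega_f=\om_0+\sum_{i,j}c_i\big(f(j/N)\big)\,\eta_i^{(j)}+d\big(\beta_{f(s)}\big).
$$
If $f$ is the constant $t$, then $\Omega_f=\om_t$. In general, we have $ds=dr/N$, and $|s-j/N|<1/2N$ on the support of $\eta_i^{(j)}$. Therefore
\begin{equation}\label{close}
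\big|\Omega_f(x,s)-\om_{f(s)}(x)\big|\le \frac CN\max|f'|,
\end{equation}
where $C$ does not depend on $f$ or $N$.

For large primes $N$, each piece $\eta_i^{(j)}$ is cohomologous to $\eta_i/N$. Hence
$$
[\Omega_f-e_f]=[\om_0],\qquad\mbox{where}\quad e_f=\frac1N\sum_{j}\sum_ic_i\big(f(j/N)\big)\,\eta_i .
$$
Only those $j$ with $0<f(j/N)<1$ contribute to $e_f$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For small $\kappa>0$ put
$$
f_u(s)=\chi\big((3u-1+\cos2\pi s)/\kappa\big),\qquad 0\le u\le 1.
$$
Then $f_0\equiv0$ and $f_1\equiv1$. For each $u$ the set $\{0<f_u<1\}$ lies in two arcs of length $O(\sqrt\kappa)$, so that $|e_{f_u}|\le C(\sqrt\kappa+1/N)$. Fix $\kappa$ so that $C\sqrt\kappa<\eps/2$. Then for large $N$ both $|e_{f_u}|$ and the right side of~(\ref{close}), with $f=f_u$, are less than $\eps$ for all $u$. Thus
$$
\Omega_{f_u}-e_{f_u},\qquad 0\le u\le1,
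$$
is an isotopy from $\om_0$ to $\om_1$.

To homotop this isotopy to the given deformation, first shrink the term $e_{f_u}$ linearly to zero. Then replace $f_u$ by $(1-w)f_u+wu$ for $0\le w\le1$. This does not increase $\max|f'|$, so all the forms are symplectic by~(\ref{close}). The endpoints stay fixed throughout.\QED

\begin{remark}\label{extra}\rm
Three features of this construction will be needed in \S4.

\noindent(i) It can be carried out for a compact family of deformations with common endpoints, using the same $\kappa$ and $N$ for all of them.

\noindent(ii) If $\om_t$ is already an isotopy, then all the $c_i$ vanish, and the homotopy goes through isotopies.

\noindent(iii) Let $B\subset X$ be a finite disjoint union of closed balls. Pull back $r$ and the $\eta_i$ by a smooth map $X\to X$ which is homotopic to the identity and sends a neighborhood of $B$ to a point of $r^{-1}(\frac12)$. Over this neighborhood $s$ is now locally constant and the $\eta_i$ vanish. Hence, if $\om_t=\om_0$ on $B$ for all $t$, the isotopy is equal to $\om_0$ over $B$.
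\end{remark}

\subsection*{Subspaces that slide}

\begin{lemma}\label{ex}
(i) The subspace $[dr]\cup H^1(X;\R)$ slides along $r$.

\noindent(ii) Let $X$ be as in Theorem~\ref{circle}, and let $I$ be Poincar\'e dual to the image of $H_2(Y;\R)$. Then $I$ slides along the fibration. Moreover $I$ is isotropic, has dimension $b^+(X)$, and vanishes on every sphere in $X$.
\end{lemma}
\proof (i) Represent $[dr\wedge\alpha]$ by $r^*\zeta\wedge\alpha$, where $\zeta$ is a $1$-form on $\R/\Z$ with integral $1$ and support near $0$. Its pieces have the form $s^*\zeta_j\wedge\alpha$, where every $\zeta_j$ has integral $1$. So they are cohomologous.

(ii) Suppose first that $X$ is the mapping torus of $\phi:Y\to Y$. Take the $\eta_i$ to be supported near one fiber. In the Wang sequence
$$
0\to{\rm coker}\,(\phi_*-1)|_{H_2(Y)}\to H_2(X)\to\ker(\phi_*-1)|_{H_1(Y)}\to0
$$
the two ends have the same dimension, by duality on $Y$. The image of $H_2(Y)$ is isotropic because distinct fibers are disjoint. As it has half the dimension of $H_2(X)$, we get $\dim I=b^+$.

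If $N$ is a large prime, no eigenvalue of $\phi_*$ is a nontrivial $N$th root of unity. Then $1+\phi_*+\dots+\phi_*^{N-1}$ is invertible, and $\phi_*^N-1$ has the same image as $\phi_*-1$. By the Wang sequence of $X_N$, the $N$ lifts of a class in $H_2(Y)$ are homologous. So $I$ slides. These statements persist when we pull back to a blow-up.

Finally, a sphere lifts to $X_N$, and for large $N$ the lift misses the support of some piece of $\eta_i$. Every piece therefore has integral zero on it, and so does their sum.\QED

\subsection*{Proof of Theorem~\ref{lift}}

Choose a basis of $H^2(X;\R)$ consisting of products $\rho\cup\alpha$ with $\rho$ integral. The path $[\om_t]$ can be uniformly approximated by a polygonal path $b_t$, with the same ends, whose sides are parallel to basis vectors. Add the harmonic representative of $b_t-[\om_t]$ to both $\om_t$ and $\om'_t$. This does not change their homotopy classes. So we may suppose that $[\om_t]$ is such a polygon, with vertices at $0=t_0<\dots<t_m=1$.

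Let $D_j$ be the deformation from $\om_{t_j}$ back to $\om_0$ and on to $\om'_{t_j}$. Suppose inductively that $D_j$ straightens on a finite cover $X'$; this is trivial for $j=0$. On $X'$ the deformation $D_{j+1}$ is then homotopic to one which runs from $\om_{t_{j+1}}$ to $\om_{t_j}$, follows an isotopy to $\om'_{t_j}$, and runs on to $\om'_{t_{j+1}}$. Along it the cohomology class changes only by multiples of a single product $\rho\cup\alpha$. The pullback of $\rho$ to $X'$ is a multiple of a primitive class $[dr]$. By Lemmas~\ref{ex}(i) and~\ref{sweep}, $D_{j+1}$ straightens on a cyclic cover of $X'$. The case $j+1=m$ is the theorem.\QED

\subsection*{Tori and products}

\begin{lemma}\label{section}
Let $X$ be as in Theorem~\ref{lift}, and fix a deformation class. Suppose that the classes of its forms lie in a simply connected open set $U\subset H^2(X;\R)$, and that it contains a smooth family $\si_a$, $a\in U$, with $[\si_a]=a$. Then every deformation in this class with cohomologous ends virtually straightens.
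\end{lemma}
\proof For a path $Q$ of forms, write $\si(Q)$ for the path of forms $\si_a$ with the same cohomology classes. Let $D$ be the given deformation, and let $P$ join some $\si_b$ to its initial point. By Theorem~\ref{lift}, both $P^{-1}\si(P)$ and $(PD)^{-1}\si(PD)$ straighten on some finite cover. The loop $\si(D)$ is contractible. Hence $D$ is homotopic to the first of these paths followed by the inverse of the second.\QED

On $T^{2n}$, a class $a$ with $a^n\ne0$ has a unique linear representative, which is symplectic. Each component of the set of such classes is homotopy equivalent to $SO(2n)/U(n)$, which is simply connected. This proves Corollary~\ref{tori}.

Next let $X=T^2\times\Sigma$ with $g\ge2$. The standard canonical class is $K=(2g-2)\PD[T^2]$, and Taubes~\cite{TAU} shows that $K\cdot[\om]>0$ for every form with this canonical class. So we may take $U=\{a:\ a(T^2)>0,\ a^2>0\}$. Fix an area form $\si_\Sigma$ on $\Sigma$. Each class in $U$ contains exactly one form
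$$
b\,(dx+\alpha)\wedge(dy+\beta)+c\,\si_\Sigma ,
$$
where $b,c>0$ and $\alpha,\beta$ are harmonic $1$-forms on $\Sigma$. These forms are symplectic, and this parametrization shows that $U$ is contractible. Together with Corollary~\ref{tori}, this proves Theorem~\ref{main} when no points are blown up.

\section{Inflation by currents}

In this section $X$ has dimension $4$, and we identify $H_2$ with $H^2$. Let $J$ be an almost complex structure. Fix a Hermitian metric, and let $F$ be its fundamental $2$-form, which need not be closed. We regard a complex line in $T_xX$ as a unit $2$-vector $\xi$. A {\bf positive current} is a functional on $2$-forms given by
$$
T(\varphi)=\int\varphi_x(\xi)\,dV(x,\xi),
$$
where $V$ is a finite positive measure on the bundle of complex lines. We write $\mu$ for the projection of $V$ to $X$. If $T$ vanishes on exact forms, it is closed and has a class $[T]$.

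\begin{prop}\label{siu}
Every closed positive current can be written as
$$
T=\sum_j\la_jC_j+R,\qquad\la_j>0,
$$
where the $C_j$ are distinct irreducible closed $J$-holomorphic curves, the sum converges in mass, and $R$ is a closed positive current with $[R]^2\ge0$ and $[R]\cdot[C_j]\ge0$ for all $j$.
\end{prop}

We use two results from geometric measure theory. Allard's theorem~\cite[5.5]{ALL} says that a varifold with bounded first variation whose density is positive almost everywhere is rectifiable. The theorem of Rivi\`ere--Tian~\cite{RT} says that an integer rectifiable $2$-cycle whose tangent planes are positively oriented complex lines is a finite sum of $J$-holomorphic curves. (They assume that $J$ is locally compatible with a symplectic form, which always holds in dimension $4$~\cite{LEJ}.)

\subsection*{Proof of Proposition~\ref{siu}}

Below, $\eps$ is small and the constants do not depend on $\eps$ or on the points of $X$.

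\step{Step 1: The density.} Among unit simple $2$-vectors, $F$ attains its maximum value $1$ at the complex lines. Differentiating along the flow of a vector field $Z$, we find that $({\cal L}_ZF)(\xi)=\dv_\xi Z$ for every complex line $\xi$. Since $T(d\iota_ZF)=0$, this gives
\begin{equation}\label{var}
\int\dv_\xi Z\,dV=\int dF(Z\wedge\xi)\,dV .
\end{equation}
The integrand on the right is at most $C|Z^\perp|$ in absolute value, where $\perp$ denotes the component normal to $\xi$. So $V$ is a varifold of bounded mean curvature. In particular, the density $\theta(x)=\lim\mu(B(x,\eps))/\pi\eps^2$ exists everywhere.

Choose a smooth nonincreasing function $k\ge0$ which is constant near $0$, has support in $[0,1)$, and satisfies $\int_{\R^2}k(|z|)=1$. Write $\varrho$ for the distance from $x$ to $y$, and put
$$
\theta_\eps(x)=\frac1{\eps^2}\int k(\varrho/\eps)\,d\mu(y),\qquad
D_\eps(x)=\frac1{\eps^2}\int|k'(\varrho/\eps)|\,|\nabla^\perp\varrho|^2\,dV(y,\xi').
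$$
Taking $Z=k(\varrho/\eps)\varrho\nabla\varrho$ in~(\ref{var}), we obtain the monotonicity inequality
$$
\eps\,\partial_\eps\theta_\eps\ge cD_\eps-C\eps\,\theta_\eps
$$
with $c>0$. Hence the $\theta_\eps$ are uniformly bounded, $\mu(B(x,\eps))\le C\eps^2$, and $\int_0^{\eps_0} D_\eps(x)\,d\eps/\eps\le C$. Also $\theta_\eps\to\theta$ pointwise. Integrating in $x$, we see that there is a sequence $\eps_n\to0$ with
\begin{equation}\label{defect}
\int D_{\eps_n}\,d\mu\to0 .
\end{equation}

\step{Step 2: Intersection numbers.} Let $T'$ be a second closed positive current, and let $P$ denote parallel transport from $y$ to a nearby point $x$. We claim that
\begin{equation}\label{int}
[T]\cdot[T']\ \ge\ \frac c{\eps^4}\iint_{\varrho\le\eps}|\xi-P\xi'|^2\,dV\,dV'\ -\ \frac C{\eps^2}\,(\mu\times\mu')\{\varrho\le2\eps\}.
\end{equation}
Identify a neighborhood of the diagonal in $X\times X$ with a disc bundle in $TX$ by $v=\exp_x^{-1}y$. Rescaling the compactly supported Thom form of Mathai--Quillen~\cite{MQ}, we obtain a closed form dual to the diagonal, supported in $\{|v|\le2\eps\}$, of the shape
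$$
U_\eps=\eps^{-4}\psi(|v|/\eps)\,Dv^1\wedge\dots\wedge Dv^4+O(\eps^{-2}).
$$
Here $D$ is the covariant differential, $\psi\ge0$ is positive on $[0,1]$, and the error consists of the terms that contain the curvature. We have $[T]\cdot[T']=(T\times T')(U_\eps)$.

On unit vectors $Dv(u,u')=Pu'-u+O(\eps^2)$. So the value of $Dv^1\wedge\dots\wedge Dv^4$ on $\xi\times\xi'$ is $\xi\wedge P\xi'+O(\eps^2)$. For any unit simple $2$-vectors $\xi,\zeta$ one has
$$
\xi\wedge\zeta=\tfrac12|\xi-\zeta|^2-|\xi^+-\zeta^+|^2,
$$
where $+$ denotes the self-dual part. All complex lines at $x$ have the same self-dual part $F_x/2$. Therefore $\xi^+-(P\xi')^+=O(\eps)$, and~(\ref{int}) follows.

We draw two conclusions. First, by dominated convergence,
\begin{equation}\label{pos}
[T]\cdot[T']\ge0\quad\mbox{if the density of $T'$ vanishes $\mu$-almost everywhere.}
\end{equation}
Second, taking $T'=T$,
\begin{equation}\label{angle}
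\iint_{\varrho\le\eps}|\xi-P\xi'|^2\,dV\,dV\le C\eps^4 .
\end{equation}

\step{Step 3: The currents $h(\theta)T$ are closed.} Fix $(x,\xi)$ and a unit vector $u$ in the line $\xi$. Extend $u$ to a vector field $Z$ by parallel transport along the geodesics from $x$. On $B(x,\eps)$ we have $\nabla Z=O(\eps)$, and the component of $Z$ normal to a line $\xi'$ satisfies $|Z^\perp|\le|\xi-P\xi'|$. The first variation formula for distance gives
$$
d\theta_\eps(u)=-\eps^{-2}\int Z\cdot\nabla_y\big(k(\varrho/\eps)\big)\,dV(y,\xi').
$$
Split the gradient into its parts tangent and normal to $\xi'$, and estimate the tangential part by applying~(\ref{var}) to $k(\varrho/\eps)Z$. The result is
$$
|d\theta_\eps(u)|\le\frac C{\eps^3}\int|k'(\varrho/\eps)|\,|\nabla^\perp\varrho|\,|\xi-P\xi'|\,dV+\frac C{\eps^2}\int_{\varrho\le\eps}\big(\eps+|\xi-P\xi'|\big)\,dV.
$$
Now integrate over $(x,\xi)$. By the Cauchy--Schwarz inequality and~(\ref{angle}),
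$$
\int\big|\,d\theta_\eps|_\xi\,\big|\,dV\le C\Big(\int D_\eps\,d\mu\Big)^{1/2}+C\eps .
$$
By~(\ref{defect}) this tends to zero along $\eps_n$. Hence, for every smooth function $h$ and every $1$-form $\beta$,
$$
T\big(h(\theta)\,d\beta\big)=\lim T\big(h(\theta_{\eps_n})\,d\beta\big)=-\lim T\big(h'(\theta_{\eps_n})\,d\theta_{\eps_n}\wedge\beta\big)=0 .
$$
Passing to bounded pointwise limits, we conclude that $h(\theta)T$ is closed for every bounded Borel function $h$.

\step{Step 4: The decomposition.} For $c>0$, the positive current $S=\theta^{-1}1_{\{\theta\ge c\}}T$ is closed. By Step 1 its varifold has bounded first variation, and by differentiation of measures its density is $1$ almost everywhere. The two theorems quoted above show that $S$ is a finite sum of distinct irreducible $J$-holomorphic curves. Since $\theta S$ is closed too, $\theta$ is almost everywhere constant on each of them. Letting $c\to0$, we obtain
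$$
1_{\{\theta>0\}}T=\sum_j\la_jC_j .
$$
The remainder $R=1_{\{\theta=0\}}T$ is closed and positive. The densities of $R$ and of $\la_jC_j$ are at most $\theta$, and so vanish almost everywhere for the measure of $R$. The required inequalities now follow from~(\ref{pos}).\QED

\subsection*{Proof of Theorem~\ref{circle}}

Call a path $J_t$ {\it good} if every irreducible $J_t$-holomorphic curve of negative self-intersection is an exceptional sphere. A generic path of $\om_t$-tame structures is good. Indeed, a simple curve $C$ of genus $g$ that occurs in such a path has index $2(c_1(C)+g-1)\ge-1$, so that $c_1(C)\ge1-g$. The adjunction inequality then gives $C^2\ge g-1$, and $C^2=-1$ only if $C$ is an embedded sphere. It is enough to perturb $J_t$ in an open set that the curves in question meet. Recall also that disjoint exceptional spheres persist, up to isotopy, along any deformation. For these standard facts see~\cite{RR,WEN}.

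The theorem follows from Lemma~\ref{sweep} and the next result.

\begin{prop}\label{infl}
Let $X$ and $\om_t$ be as in Theorem~\ref{circle}, let $I$ be as in Lemma~\ref{ex}(ii), and let $J_t$ be a good path tamed by $\om_t$. Then there is a deformation $\om'_t$ with the same endpoints which tames $J_t$ and satisfies $[\om'_t]\in[\om_0]+I$. The forms $(1-v)\om_t+v\om_t'$, $0\le v\le 1$, give a homotopy between the two deformations.
\end{prop}
\proof Put $a=[\om_0]$ and fix $t$. Suppose that no closed form with class in $a+I$ tames $J_t$. These closed forms make up an affine space, and the $2$-forms that tame $J_t$ make up a $C^0$-open convex cone. By the Hahn--Banach theorem, as in~\cite{SU}, there is a nonzero closed positive current $T$ with
$$
[T]\in I^\perp,\qquad a\cdot[T]\le0 .
$$
Use Proposition~\ref{siu} to write $T=T'+\sum\la_jE_j$, where the $E_j$ are the curves of negative self-intersection in the decomposition. Distinct curves intersect nonnegatively, so $[T']^2\ge0$.

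The $E_j$ are exceptional spheres. They persist to $t=0$, so $a\cdot E_j>0$. They lie in $I^\perp$ by Lemma~\ref{ex}(ii), and hence so does $[T']$. Because $I$ is isotropic of dimension $b^+$, the intersection form on $I^\perp/I$ is negative definite. Therefore $[T']\in I$. The hypothesis on $\om_t|_Y$ now gives
$$
a\cdot[T']=[\om_t]\cdot[T']=T'(\om_t),
$$
which is positive unless $T'=0$. Thus $a\cdot[T]>0$, a contradiction.

So a suitable form exists for each $t$, and it also tames $J_{t'}$ for $t'$ near $t$. The conditions on the form are convex. We may therefore patch these forms by a partition of unity in $t$, using $\om_0$ and $\om_1$ at the ends.\QED

\section{Ball packings and blow-ups}

We first fix a model for blowing up. Choose disjoint charts, with values in $\C^2$, centered at points $x_1,\dots,x_k$ of $X$. Let $\TX$ be the complex blow-up in these charts, with exceptional spheres $E_i$. Let $\gamma$ be the $U(2)$-invariant $1$-form on $\C^2-0$, pulled back from the unit sphere, such that the standard symplectic form is $d(\pi|z|^2\gamma)$. Call a form {\it radial} if near the center of each chart it equals
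$$
d\big(m(|z|^2)\gamma\big),\qquad m'>0,\quad m(0)\ge0 .
$$
This expression extends to a K\"ahler form near $x_i$ in $X$ if $m(0)=0$. If $m(0)>0$, it extends to a K\"ahler form near $E_i$ in $\TX$ that gives $E_i$ the area $m(0)$. Thus one blows up or down by changing $m$ near $0$, and the possible choices form a convex set. The cohomology class changes only by multiples of the classes $\PD(E_i)$.

The map $z\mapsto\sqrt{m/\pi}\,z/|z|$ takes a radial form to the standard one. So if $m(0)=0$ and $m$ takes a value greater than $\pi\la^2$, its inverse gives a canonical symplectic embedding of $B(\la)$.

Let $Q$ be the square $0\le t,v\le1$, and let $Z$ be the union of the three sides $t=0$, $t=1$ and $v=0$. Since $Q$ retracts onto $Z$, the symplectic neighborhood theorem with parameters has the following consequence.

\smallskip\noindent
{\bf (N)}\,\, {\it Let $\tau_q$, $q\in Q$, be symplectic forms on $\TX$ that are positive on the $E_i$ and are radial for $q\in Z$. Then there is a family of diffeomorphisms $h_q$, equal to the identity for $q\in Z$, such that all the forms $h_q^*\tau_q$ are radial on a common neighborhood of the $E_i$.}

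\smallskip\noindent
The same holds for forms on $X$, by Darboux's theorem. It also holds when $Q$ is an interval and $Z$ is one of its ends.

\subsection*{Proof of Theorem~\ref{main}}

Let $\om_t$, $0\le t\le1$, be the given deformation on the blow-up $\TX$ of $X=T^2\times\Sigma$. Extend it to $-1\le t\le1$ so that $\om_{-1}$ is a radial blow-up of the product form. By the persistence of exceptional spheres and (N), there are diffeomorphisms $\Phi_t$ with $\Phi_{-1}=\id$ such that every $\Phi_t^*\om_t$ is radial. The forms $\Phi_w^*\om_t$, $-1\le w\le t$, show that on $[0,1]$ the deformations $\om_t$ and $\Phi_t^*\om_t$ differ, up to homotopy, by isotopies at their ends. So we may suppose that $\om_t$ is radial.

Blow down to obtain a deformation $\si_t$ in the standard class on $X$, with $[\si_0]=[\si_1]$. By \S2 there is a finite cover $X'$ of $X$ and a homotopy $\si_{t,v}$ on $X'$, with fixed endpoints, from $\si_{t,0}=\si_t$ to an isotopy $\si_{t,1}$. Passing to a further cover, we may suppose that $X'$ is a product $T^2\times\Sigma'$. By (N) we may suppose that all the $\si_{t,v}$ are radial near the preimages of the $x_i$. Blow these points up by a small amount to obtain forms $\tau_{t,v}$ on the corresponding cover of $\TX$.

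For $(t,v)\in Z$, the forms $\tau_{t,v}$ and $\om_t$ differ only in the functions $m$, so the segment between them is symplectic. Hence the pullback of $\om_t$ is homotopic to the deformation made of the segment from $\om_0$ to $\tau_{0,1}$, the path $\tau_{t,1}$, and the segment from $\tau_{1,1}$ to $\om_1$. Along this deformation the class changes only by multiples of the exceptional classes. Its restriction to a fiber $S^1\times\Sigma'$ is therefore constant, and Theorem~\ref{circle} completes the proof.\QED

\subsection*{Proof of Theorem~\ref{balls}}

\step{Step 1: A deformation of the blow-up.} Extend $g_0$ and $g_1$ to slightly larger balls $B(\la_i+\nu)$. After moving $g_1$ by a Hamiltonian isotopy, we may suppose that they agree on small concentric balls $B(\delta)$, as in~\cite[\S3]{DEF}. We use these as our charts.

Choose a path $J_t$ of $\om$-tame structures which are standard in the charts. We require that $J_t=J_0$ for $t\le\frac13$, that $J_t=J_1$ for $t\ge\frac23$, and that $g_j$ is $J_j$-holomorphic on the larger balls for $j=0,1$. The only closed curves in the blown-up balls are the $E_i$. Hence, after perturbing away from the balls, we may suppose that the lift of $J_t$ to $\TX$ is good.

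For $j=0,1$, let $\tau_j$ be a blow-up of $\om$ which is radial on the images under $g_j$ of the larger balls, equals $\om$ elsewhere, and gives $E_i$ the area $\pi\la_i^2$. Let $\tau_*$ be a small blow-up of $\om$ performed inside the charts. Define $\tau_t$ to run linearly from $\tau_0$ to $\tau_*$ for $t\le\frac13$, to stay there until $t=\frac23$, and then to run linearly to $\tau_1$. This deformation tames $J_t$ and satisfies the hypotheses of Theorem~\ref{circle}. Let $\tau_{t,v}$ be the homotopy given by Proposition~\ref{infl}. All its forms are positive on the $E_i$. Since $I$ vanishes on spheres, $\tau_{t,1}$ gives $E_i$ the area $\pi\la_i^2$ for every $t$.

\step{Step 2: Blowing down.} Apply (N) to $\tau_{t,v}$ and blow down. We obtain forms on $X$, parametrized by $Q$, whose classes lie in $[\om]+I$. Those on the side $v=1$ carry canonical packings with radii $\la_i$. Those on $Z$ tame $J_t$ and have class $[\om]$, so they are joined to $\om$ by segments of symplectic forms. For $t=j\in\{0,1\}$, this segment consists of forms that are radial on the larger balls of $g_j$. These carry canonical packings as well, and the packing at the end of the segment is $g_j$.

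Attach all these segments to the square and reparametrize. We get symplectic forms $\si_{t,v}$ on $X$ with
$$
[\si_{t,v}]\in[\om]+I,\qquad \si_{t,v}=\om\quad\mbox{for }(t,v)\in Z,
$$
together with packings $g_t$ of $(X,\si_{t,1})$ that join $g_0$ to $g_1$.

\step{Step 3: Sweeping.} Choose a smooth isotopy $\Phi_t$ of $X$ with $\Phi_0=\id$ and $\Phi_t\circ g_0=g_t$, and lift it to $X_N$. For each $v$, the path $t\mapsto\Phi_t^*\si_{t,v}$ is a deformation from $\om$ to $\Phi_1^*\om$ to which the Sweeping Lemma applies. For $v=0$ it is the isotopy $\Phi_t^*\om$, and for $v=1$ it is constant on the image of $g_0$.

By Remark~\ref{extra}, for every large prime $N$ there is a family of isotopies $u\mapsto\Omega_{u,v}$ on $X_N$, $-1\le v\le1$, all running from $\om$ to $\Phi_1^*\om$, such that
$$
\Omega_{u,-1}=\Phi_u^*\om,\qquad\Omega_{u,1}=\om\quad\mbox{on the image of the lift $\hat g_0$ of $g_0$}.
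$$
Here the range $0\le v\le1$ comes from part (i) of the remark, and the range $-1\le v\le0$ from part (ii).

\step{Step 4: The path of packings.} Moser's argument gives diffeomorphisms $G_{u,v}$ of $X_N$ with $G_{0,v}=\id$ and $G_{u,v}^*\Omega_{u,v}=\om$. The maps $G_{u,1}^{-1}\circ\hat g_0$ form a path of packings of $(X_N,\om)$ that starts at $\hat g_0$. The symplectomorphism $\Psi=\Phi_1\circ G_{1,1}$ takes the end of this path to $\Phi_1\circ\hat g_0$, which is a labelled lift of $g_1$. Finally, $\Psi$ is joined to the identity through symplectomorphisms, by the path $\Phi_u\circ G_{u,-1}$ followed by the path $\Phi_1\circ G_{1,v}$. Hence the two lifts are joined by a path of packings.\QED

\end{document}
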